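\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Ck}{\mathscr{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{On the lattices whose theta modular forms split modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theta modular form of weight $k$ of a lattice is the modular form of level one that shares its first $\dim M_k$ Fourier coefficients with the theta series. Ringeling proved that for the lattice $\Z$ and $k=(p+1)/2$ the $j$-invariants of its zeros modulo $p$ all lie in $\F_p$. We determine all lattices with this property. For a lattice of rank $r$ whose theta series is not itself of level one, $k=r(p+1)/2$ and $p$ large, it holds exactly for $\Z^r$ with $r\le5$ and $p\equiv3 \bmod 4$, and for $\Z[\sqrt{-2}]$ with $p\equiv5\bmod 8$. For the last lattice we describe the zeros in terms of quartic residues. In all other cases a positive proportion of the zeros lies outside $\F_p$. We extend the classification to all weights $k>r/2$ congruent to $r/2$ modulo $p$.
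\end{abstract}

\section{Introduction}

Let $M_k$ be the space of modular forms of weight $k$ for $\SL(\Z)$ whose expansion in $q=e^{2\pi\ii\tau}$ is rational. We use the standard notation $E_k$, $\eta$, $\Delta=\eta^{24}$ and $j=E_4^3/\Delta$. For even $k\ge4$ write
\[ k=12n_k+4a_k+6b_k,\qquad a_k\in\{0,1,2\},\quad b_k\in\{0,1\}. \]
Each $f\in M_k$ has the form
\begin{equation}\label{defP}
f=P[f](j)\,\Delta^{n_k}E_4^{a_k}E_6^{b_k}
\end{equation}
with a polynomial $P[f]$ of degree at most $n_k$. Apart from $0$ and $1728$, the roots of $P[f]$ are the $j$-invariants of the zeros of $f$.

The reductions of these polynomials occasionally have a very special factorisation. The classical instance is $P[E_{p-1}]$ for a prime $p\ge5$. By a theorem of Deligne its roots modulo $p$ are supersingular $j$-invariants, and by Deuring \cite{Deuring} these belong to $\F_{p^2}$; see \cite{KZ} for an account. This paper is about a class of modular forms for which the roots can all lie in $\F_p$ itself.

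\subsection{Theta modular forms}

By a \emph{lattice} we mean a positive definite lattice $L$ of rank $r\ge1$ with $\|x\|^2\in\Z$ for all $x\in L$. Its theta series $\theta_L=\sum_{x\in L}q^{\|x\|^2}$ has weight $r/2$. Following Ringeling \cite{Ringeling}, the \emph{theta modular form} $\Ck_k\theta_L$ is the unique element of $M_k$ with
\[ \Ck_k\theta_L=\theta_L+\bigO(q^{n_k+1}). \]
The same notation is used for other power series. The polynomial $P[\Ck_k\theta_L]$ is monic of degree $n_k$ and has integer coefficients. Let
\[ j_\lambda=\frac{256(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2} \]
be the $j$-invariant of the Legendre curve with parameter $\lambda$.

\begin{thm}[Ringeling {\cite[Section 1.2.1]{Ringeling}}]\label{thmR}
Let $p\ge7$ be a prime, $p\equiv3\bmod4$, and $k=(p+1)/2$. Then $P[\Ck_k\theta_\Z]$ splits over $\F_p$. Leaving aside $0$ and $1728$, its roots are the $j_\lambda$ for which $\lambda\in\F_p\setminus\{0,1\}$ and none of $\lambda$, $1-\lambda$, $\lambda/(\lambda-1)$ is a square in $\F_p$.
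\end{thm}

For the hexagonal lattice, $p\equiv5\bmod6$ and $k=p+1$, he showed that the polynomial splits over $\F_{p^2}$ and has at most one root in $\F_p$. In both of his cases the weight is $r(p+1)/2$. We are not aware of results for other lattices. Our aim is to find every lattice for which the splitting in Theorem \ref{thmR} takes place. One degenerate situation has to be set aside.

\begin{exmp}
Suppose that $\theta_L$ is \emph{of level one}, that is, $\theta_L\in M_{r/2}$. Then $\sqrt2L$ is even unimodular, so $8\mid r$ and $n_{r/2}+1>r/24$. For large $p$ a comparison of $q$-expansions gives
\[ \Ck_{r(p+1)/2}\theta_L\equiv\theta_L\cdot(\Ck_{r/2}1)^p \mod p. \]
Here the roots are just the reductions of finitely many fixed algebraic numbers.
\end{exmp}

\subsection{Results}

\subsubsection{Results for $\Z^r$ and $\Z[\sqrt{-2}]$}

Let $\Lambda=\Z[\sqrt{-2}]\subset\CC$, so that
\[ \theta_\Lambda=\sum_{m,n\in\Z}q^{m^2+2n^2}=1+2q+2q^2+4q^3+\cdots. \]

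\begin{thm}\label{thmA}
Let $p\equiv5\bmod8$ be a prime and $k=p+1$. Then $P[\Ck_k\theta_\Lambda]$ splits over $\F_p$. Leaving aside $0$ and $1728$, its roots are the $j_\lambda$ for which $\lambda\in\F_p\setminus\{0,1\}$ and none of $\lambda$, $1-\lambda$, $\lambda/(\lambda-1)$ is a fourth power in $\F_p$. Such a root is double if $\lambda$ and $1-\lambda$ are both squares, and simple otherwise.
\end{thm}

\begin{exmp}
For $p=29$ we have
\[ P[\Ck_{30}\theta_\Lambda]=j^2-934j+44762\equiv(j-12)(j-23)\mod 29, \]
and the roots come from $\lambda=9$ and $\lambda=4$. For $p=53$ the values $\lambda=11,4,6$ give
\[ P[\Ck_{54}\theta_\Lambda]=j^4-2374j^3+\cdots\equiv(j-39)^2(j-25)(j-45)\mod 53. \]
\end{exmp}

Theorem \ref{thmR} also carries over to small powers of $\Z$.

\begin{prop}\label{propZ}
Let $p\ge7$ be a prime, $p\equiv3\bmod4$, let $1\le r\le5$ and $k=r(p+1)/2$. Then $\Ck_k\theta_{\Z^r}\equiv(\Ck_{(p+1)/2}\theta_\Z)^r\bmod p$, and $P[\Ck_k\theta_{\Z^r}]$ splits over $\F_p$.
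\end{prop}

\subsubsection{Results for arbitrary lattices}

Our main result says that there are no further examples.

\begin{thm}\label{thmB}
Let $L$ be a lattice of rank $r$ such that $\theta_L$ is not of level one. For every sufficiently large prime $p$ for which $k=r(p+1)/2$ is even, $P[\Ck_k\theta_L]$ splits over $\F_p$ if and only if
\begin{enumerate}
\item[(i)] $L\cong\Z^r$ with $r\le5$, and $p\equiv3\bmod4$; or
\item[(ii)] $L\cong\Z[\sqrt{-2}]$ and $p\equiv5\bmod8$.
\end{enumerate}
\end{thm}

We prove this in a quantitative form that allows many more weights. Call $(L,p,k)$ \emph{exceptional} if
\[ \theta_L=h\,\theta_{L_0}\quad\text{and}\quad k=\ell+k_0, \]
where $h\in M_\ell$ for some $\ell\ge0$, the pair $(L_0,p)$ is as in (i) or (ii), and $k_0=\operatorname{rank}(L_0)(p+1)/2$.

\begin{thm}\label{thmC}
Let $L$ be a lattice of rank $r$ such that $\theta_L$ is not of level one. There are $C,\varepsilon>0$, depending only on $L$, with the following property. Let $p>C$ be a prime and $k>r/2$ an even integer such that
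\[ 2k\equiv r\bmod p\qquad\text{or}\qquad k>Cp. \]
\begin{enumerate}
\item[(a)] If $(L,p,k)$ is exceptional, then $\Ck_k\theta_L\equiv h\cdot\Ck_{k_0}\theta_{L_0}\bmod p$. In particular $P[\Ck_k\theta_L]$ and $P[h]$ have the same roots outside $\F_p$ (where $P[1]=1$).
\item[(b)] Otherwise $P[\Ck_k\theta_L]$ has at least $\varepsilon p$ distinct roots in $\overline{\F}_p\setminus\F_p$.
\end{enumerate}
\end{thm}

For instance, when $p$ is large, the weight in Theorem \ref{thmR} is the only even weight congruent to $1/2$ modulo $p$ for which $P[\Ck_k\theta_\Z]$ splits. Our proof gives no values for $C$ and $\varepsilon$. It does not cover the weights $k\le Cp$ with $2k\not\equiv r\bmod p$, and it does not decide for which lattices the polynomials split over $\F_{p^2}$.

The proof has three steps. If nearly all roots lie in $\F_p$, we first show that the polynomial is the restriction, to the graph of Frobenius, of a function of bounded degree on the square of a modular curve. For this we use Stepanov's method, in the setting of curves as in \cite{Bombieri}. The method was applied to truncated power series by Mit'kin \cite{Mitkin}, Heath-Brown \cite{HB} and Ghosh and Ward \cite{GW1,GW2}. Next we show that the divisor of this function consists of fibres and of graphs of modular automorphisms. Finally, intersection theory gives linear equations for the multiplicities of these graphs, which we solve $2$-adically.

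\section{Proofs}

We use repeatedly that two $p$-integral forms in $M_k$ are congruent modulo $p$ as soon as their coefficients of $q^0,\dots,q^{n_k}$ are. This is immediate from \eqref{defP}; see \cite[Lemma 2.1]{Ringeling}.

\subsection{Proofs for $\Z^r$ and $\Z[\sqrt{-2}]$}

Put $A=\theta_\Z$, $B=\sum_{n\in\Z}q^{(n+1/2)^2}$, $t=B/A=2q^{1/4}+\cdots$ and
\[ Q_1=A^2+B^2,\qquad Q_2=A^2-B^2,\qquad Q_3=2AB. \]
The following facts are classical (cf.\ \cite[Chapters 4 and 7]{CS}). The $Q_i$ are modular forms of weight one for $\Gamma(4)$, and $t$ is a Hauptmodul for this group. We have $Q_1=\vartheta_+^2$ and $Q_2=\vartheta_-^2$, where $\vartheta_\pm=\sum(\pm1)^nq^{n^2/2}$. The forms $E_4$, $E_6$ and $\Delta=(Q_1Q_2Q_3)^4/256$ belong to $\Z[\frac12][A,B]$, and $j=j_\lambda$ with
\begin{equation}\label{lambda}
\lambda=\frac{Q_3^2}{Q_1^2}=\frac{4t^2}{(1+t^2)^2},\qquad 1-\lambda=\frac{Q_2^2}{Q_1^2}.
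\end{equation}
On a homogeneous polynomial $f(A,B)$ of degree $2k$, the weight $k$ actions of $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ are
\begin{equation}\label{action}
f\mapsto f(A,\ii B)\qquad\text{and}\qquad f\mapsto \ii^{-k}f\Bigl(\frac{A+B}{\sqrt2},\frac{A-B}{\sqrt2}\Bigr).
\end{equation}
Define
\[ H_0=AB^p-A^pB,\quad H_1=A^{p+1}+B^{p+1},\quad H_2=A^{p+1}-B^{p+1},\quad H_3=AB^p+A^pB, \]
and
\[ W_i=Q_i^{(p+1)/2}H_i\quad(i=1,2,3),\qquad \Theta=\tfrac12(W_1+W_2+W_3). \]

\begin{lem}\label{explicit}
Under the hypotheses of Proposition \ref{propZ} and Theorem \ref{thmA} respectively,
\[ \Ck_k\theta_{\Z^r}\equiv H_1^r\equiv\theta_{\Z^r}+\bigO(q^{(p+1)/4})\quad\text{and}\quad
\Ck_k\theta_\Lambda\equiv\Theta\equiv\theta_\Lambda+\bigO(q^{(p+1)/8})\mod p. \]
\end{lem}

The case $r=1$ is essentially the congruence with the forms of Miezaki and Oura that is pointed out in \cite[Section 1.2.1]{Ringeling}.

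\begin{proof}
The linear substitution in the second map of \eqref{action} fixes $Q_1$ and exchanges $Q_2$ and $Q_3$. Modulo $p$ it sends $(H_1,H_2,H_3)$ to $(\frac2p)(H_1,H_3,H_2)$. We have $\ii^{-(p+1)/2}=(\frac2p)$ for $p\equiv3\bmod4$, and $\ii^{-(p+1)}=(\frac2p)$ for $p\equiv5\bmod8$. The first map of \eqref{action} fixes $H_1$ if $p\equiv3\bmod4$. If $p\equiv5\bmod8$, it exchanges $W_1$ and $W_2$ and fixes $W_3$. Hence $H_1^r$, respectively $\Theta$, is invariant modulo $p$. Averaging over $\SL(\Z/4\Z)$, which has order $48$, and taking real parts of the coefficients, we obtain a congruent $p$-integral element of $M_k$.

Modulo $p$, both $H_1$ and $H_2$ are $A+\bigO(q^{(p+1)/4})$. Also $\vartheta_\pm^{p+1}\equiv\vartheta_\pm+\bigO(q^{p/2})$ and $W_3=\bigO(q^{(p+1)/8})$. As $\frac12A(\vartheta_++\vartheta_-)=\theta_\Lambda$, the stated expansions follow. Finally, $n_k\le5(p+1)/24<(p+1)/4$ in the first case and $n_k\le(p+1)/12<(p+1)/8$ in the second.
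\end{proof}

Since $t$ is transcendental over $\F_p$, the lemma turns \eqref{defP} into an identity in $\F_p[A,B]$. We may therefore put $(A,B)=(1,t)$ and let $t$ take values in $\overline{\F}_p$. Finite values of $j$ correspond to $Q_1Q_2Q_3\ne0$. For such $t$ the four numbers $\pm t,\pm1/t$ are distinct, and by \eqref{lambda} we have $\lambda\in\F_p$ if and only if $t^p$ is one of them.

\begin{proof}[Proof of Proposition \ref{propZ}]
The congruence follows from Lemma \ref{explicit}. A zero of $H_1$ satisfies $t^p=-1/t$, so the corresponding $j$ lies in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In characteristic $p$ we have
\[ Q_1^{p+1}=H_2^2+H_3^2=H_0^2+H_1^2,\qquad Q_2^{p+1}=H_1^2-H_3^2,\qquad Q_3^{p+1}=H_1^2-H_2^2. \]
Thus $W_1^2-W_2^2-W_3^2=2H_2^2H_3^2$, and
\begin{equation}\label{norm}
\prod_{\pm,\pm}(W_1\pm W_2\pm W_3)=(W_1^2-W_2^2-W_3^2)^2-4W_2^2W_3^2=4(H_0H_1H_2H_3)^2.
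\end{equation}
So a zero of $\Theta$ has $t^p\in\{\pm t,\pm1/t\}$, and the polynomial splits.

Now suppose $\lambda\in\F_p\setminus\{0,1\}$, and put $\xi=\lambda^{(p-1)/4}$ and $\xi'=(1-\lambda)^{(p-1)/4}$. Then
\[ 2\Theta=Q_1^{(p-1)/2}\,(Q_1H_1+\xi'Q_2H_2+\xi Q_3H_3). \]
Using \eqref{lambda} and $Q_1^2=Q_2^2+Q_3^2$ we find the following four cases.
\[
\begin{array}{c|c|c|c}
t^p&(H_1,H_2,H_3)&(\xi^2,\xi'^2)&\text{condition for }\Theta=0\\ \hline
t&(Q_1,Q_2,Q_3)&(1,1)&\xi=\xi'=-1\\
-t&(Q_2,Q_1,0)&(-1,1)&\xi'=-1\\
1/t&(Q_3,0,Q_1)/t&(1,-1)&\xi=-1\\
-1/t&(0,Q_3,-Q_2)/t&(-1,-1)&\xi=\xi'
\end{array}
\]
In each row the condition says that none of $\xi$, $\xi'$, $-\xi/\xi'$ equals $1$. Since $(-1)^{(p-1)/4}=-1$, this is the condition in the theorem.

At such a zero exactly one $H_i$ vanishes, and it vanishes simply. Hence \eqref{norm} has a double zero. In the first row only one of the four factors on the left vanishes, and in the other rows two of them do. This gives the multiplicities, because $t\mapsto j$ is unramified away from $j=0,1728,\infty$.
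\end{proof}

\subsection{Theta series on a modular curve}

From now on $L$ is fixed, $\theta=\theta_L$ is not of level one, and $P=P[\Ck_k\theta]$. Implied constants may depend on $L$. Choose a multiple $N$ of $48$ such that $\theta/\eta^r$ is invariant under $\Gamma(N)$ and $\theta^4$ is a modular form for $\Gamma_0(N)$. Write $N=N_2N'$, with $N_2$ a power of $2$ and $N'$ odd. Put
\[ X=X(N),\qquad G=\SL(\Z/N\Z)/\{\pm1\},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\zeta=e^{2\pi\ii/N}. \]
For $g\in G$ define $\omega(g)\ge0$ by requiring that the expansion of $\theta^4|g$ start with $q^{4\omega(g)}$.

\begin{lem}\label{cusps}
\begin{enumerate}
\item[(a)] The number $\omega(g)$ depends only on $\gcd(c,N)$, where $c$ is the lower left entry of $g$. We also denote it by $\omega(c)$.
\item[(b)] If $c$ is odd or divisible by $N_2$, then $\omega(c)=0$.
\item[(c)] Suppose that the divisor of $\theta$ on the upper half-plane is $\SL(\Z)$-invariant. Then $\theta=h\varphi$, where $h$ is a modular form of level one with constant term $1$ and $\varphi$ has no zeros in the upper half-plane. The weight $w$ of $\varphi$ satisfies
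\begin{equation}\label{valence}
w=\frac{12}{|G|}\sum_{g\in G}\omega(g)>0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\theta^{24}/\Delta^r$ on $X_0(N)$ is defined over $\Q$, and the cusps with a given value of $\gcd(c,N)$ form one Galois orbit.

(b) The value of $\theta$ at the cusp $a/c$ is a non-zero multiple of $\mathcal G(a,c)=\sum_{x\in L/cL}e^{2\pi\ii a\|x\|^2/c}$. For odd $c$ the quadratic form vanishes on the radical of its bilinear form modulo $c$. So $|\mathcal G(a,c)|^2$ is $c^r$ times the order of that radical, and is not zero. For $c'\mid N'$ we have $\mathcal G(1,N_2c')=\mathcal G(c',N_2)\mathcal G(N_2,c')$. By (a), it follows that $\omega(N_2c')=0$ if and only if $\omega(N_2)=0$. As $\omega(N)=0$, all these numbers vanish.

(c) Take for $h$ the product of forms $E_4$, $E_6$ and $E_4^3-j_0\Delta$ that has the same zeros as $\theta$. The equality in \eqref{valence} is the valence formula. If $w=0$, then $\varphi=1$ and $\theta$ is of level one.
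\end{proof}

We use the model of $X$ over $\Q$ whose functions are those with rational $q^{1/N}$-expansion; see \cite[Chapter 6]{Shimura} and \cite{Igusa}. For $p\nmid N$ it reduces to a smooth connected curve $X_p$ over $\overline{\F}_p$, and $j\colon X_p\to\mathbb P^1$ is Galois with group $G$. The Frobenius morphism $\Fr\colon X_p\to X_p$ fixes the cusp $\infty$ and satisfies
\begin{equation}\label{twist}
\Fr(\gamma x)=\gamma^*\Fr(x)\quad(\gamma\in G),\qquad\text{where }\gamma^*=D\gamma D^{-1},\quad D=\begin{pmatrix}p&0\\0&1\end{pmatrix}\bmod N.
\end{equation}
On functions, a prime denotes the derivation $d/dj$. The function
\[ F=\theta\,\eta^{-r}\,(E_4/\eta^8)^{-a_k}(E_6/\eta^{12})^{-b_k} \]
on $X$ depends only on $k$ modulo $12$, and the definition of $P$ reads
\begin{equation}\label{basic}
P(j)=F\eta^{r-2k}\bigl(1+\bigO(q^{n_k+1})\bigr)=F\eta^{r-2k}+\bigO(q).
\end{equation}

\begin{lem}\label{large}
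There is a constant $C$ such that, for $p>C$ and $k>Cp$, the polynomial $P$ has at least $2p$ distinct roots in $\overline{\F}_p$.
\end{lem}

\begin{proof}
The function $F'/F$ is not $G$-invariant. Otherwise $\dv F$ would be invariant and $\omega$ would vanish identically, contrary to Lemma \ref{cusps}(c). So $F'/F$ is not invariant modulo large primes either.

The quotient $S=E_{p-1}^{12}/\Delta^{p-1}$ is a polynomial in $j$ of degree $p-1$. Since $E_{p-1}\equiv1$, we have $S'/S\equiv24\eta'/\eta\bmod p$. The function
\[ \frac{P'}{P}+\frac{2k-r}{24}\,\frac{S'}{S}-\frac{F'}{F} \]
on $X_p$ is non-zero, and by \eqref{basic} it is $\bigO(q^{n_k+2})$. If $P$ has fewer than $2p$ distinct roots, this function has degree $\bigO(p)$, and so $n_k=\bigO(p)$.
\end{proof}

\subsection{A function of two variables}

Suppose that Theorem \ref{thmC}(b) is false for $L$. By Lemma \ref{large} there is then a sequence of non-exceptional triples $(L,p,k)$, with $p\to\infty$, such that
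\begin{equation}\label{assume}
2k=r+sp,\qquad\text{and $P$ has $o(p)$ distinct roots outside $\F_p$,}
\end{equation}
where the positive integer $s$ is bounded. Passing to a subsequence, we assume that $s$ is fixed and that $p\equiv\delta\bmod N$ for a fixed integer $\delta$. Then $F$ and $D$ are fixed, and $n_k=sp/24+\bigO(1)$. We keep these assumptions until we reach a contradiction in Section \ref{final}.

It is convenient to treat all these primes at once by an ultraproduct, as in \cite{Hrushovski}. Fix a non-principal ultrafilter on the sequence. Assertions involving $p$ are meant for almost all $p$ with respect to it. The ultraproduct of the fields $\overline{\F}_p$ is algebraically closed, of characteristic zero and of the cardinality of the continuum, so we identify it with $\CC$. A point of $X(\CC)$ is now a sequence of points of the $X_p$, and functions and divisors on $X$ or $X\times X$ over $\CC$ specialise to characteristic $p$.

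Let $\mathcal K$ be the ultraproduct of the function fields of the $X_p$. Maps $X\to\mathbb P^1$ of bounded degree are parametrised by a scheme of finite type. Hence the subfield $\CC(X)\subset\mathcal K$ consists exactly of the sequences of bounded degree.

\begin{prop}\label{twovar}
There is a function $K(x,y)\in\CC(X)\otimes_\CC\CC(X)$ with $P(j(x))=K(x,\Fr x)$.
\end{prop}

\begin{proof}
\emph{Step 1: variation of constants.}
Let $F_1,\dots,F_d$ be a basis of the $\CC$-span of the functions $F\circ g$, $g\in G$. The monic differential operator of order $d$ that kills the $F_i$ is $G$-invariant. Clearing denominators gives an operator $\mathscr L$ with coefficients in $\CC[j]$. In characteristic $p$ it kills $F\eta^{-sp}$. By \eqref{basic}, the polynomial $R=\mathscr LP$ therefore has bounded degree, that is, $R\in\CC[j]$.

Define $u_1,\dots,u_d\in\mathcal K$ by
\[ P^{(m)}=\sum_{i=1}^du_iF_i^{(m)}\qquad(0\le m<d). \]
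The $u_i$ are $\CC(X)$-linear combinations of the $P^{(m)}$, so they have degree $\bigO(p)$ and boundedly many poles. As usual, each $u_i'$ is $R$ times an element of $\CC(X)$. After a change of basis we may assume that $u_1',\dots,u_e'$ are linearly independent over $\CC$ modulo the space $\CC(X)'$ of derivatives, and that $u_i'=\alpha_i'$ with $\alpha_i\in\CC(X)$ for $i>e$. For $i>e$ the function $u_i-\alpha_i$ has derivative zero and degree $\bigO(p)$. So it equals $\beta_i\circ\Fr$ with $\beta_i\in\CC(X)$, and
\begin{equation}\label{decomp}
P=\sum_{i\le e}F_iu_i+\sum_{i>e}F_i\cdot(\alpha_i+\beta_i\circ\Fr).
\end{equation}
It remains to prove $e=0$. Assume $e\ge1$; in particular $R\ne0$.

\emph{Step 2: $j^p,u_1,\dots,u_e$ are algebraically independent over $\CC(X)$.}
This is the argument for Ostrowski's theorem \cite{Ostrowski}. Extend the derivation to $\CC(X)[Y,U_1,\dots,U_e]$ by $Y'=0$ and $U_i'=u_i'$. Well-order the monomials, comparing first their total degrees in the $U_i$. If there is a relation, choose a monic one $\Psi$ with least leading monomial. Then $\Psi'$ is a relation involving only smaller monomials, so $\Psi'=0$.

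Let $\Psi_m$ be the part of $\Psi$ of top degree $m$ in the $U_i$. Its coefficients lie in $\CC$. As $j^p\notin\CC$, we have $m>0$. The terms of degree $m-1$ in $\Psi'=0$ show that all coefficients of $\sum_iu_i'\,\partial\Psi_m/\partial U_i$ lie in $\CC(X)'$. This contradicts the linear independence of $u_1',\dots,u_e'$.

\emph{Step 3: the auxiliary function.}
Every root of $P$ has multiplicity at most $d+\deg R$. By \eqref{assume}, $P$ has $\gg p$ distinct roots in $\F_p$. Hence there is a $g\in G$ for which
\[ \Sigma=\{x\in X_p\mid P(j(x))=0,\ \Fr x=gx\} \]
has $\gg p$ elements. On $\Sigma$ we have $j^p=j$. By \eqref{decomp}, at all but boundedly many points of $\Sigma$ we also have $u_e=\Xi(u_1,\dots,u_{e-1})$, where $\Xi$ is a polynomial of degree at most one over $\CC(X)$.

Fix a large integer $n$ and put $m_0=\lfloor n^2/(e^2+e)\rfloor$, so that
\begin{equation}\label{count}
\binom{n+e+1}{e+1}>m_0\binom{n+e-1}{e-1}.
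\end{equation}
We seek $\Psi\ne0$ of total degree at most $n$, with coefficients in $H^0(X,\kappa[\infty])$, such that
\[ \Psi^{(m)}(j,U_1,\dots,U_{e-1},\Xi)=0\qquad(0\le m<m_0). \]
The left-hand sides have degree at most $n$ in $e-1$ variables. Their coefficients lie in a space $H^0(X,\kappa[\infty]+\mathfrak e)$, with a divisor $\mathfrak e$ independent of $\kappa$. Both spaces of sections have dimension $\kappa+\bigO_n(1)$. By \eqref{count}, a solution exists for a suitable large $\kappa$.

By Step 2 the function $\psi=\Psi(j^p,u_1,\dots,u_e)$ is not zero. Its degree is at most $c\,np+\kappa$, with $c$ independent of $n$. At all but $\bigO_n(1)$ points of $\Sigma$ the derivatives $\psi^{(m)}$ with $m<m_0$ vanish. Since $p>m_0$, the function $\psi$ vanishes there to order at least $m_0$. So $|\Sigma|\le c\,np/m_0+\bigO_n(1)$. For large $n$ this contradicts $|\Sigma|\gg p$.
\end{proof}

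The next lemma lets us read off properties of $K$ from those of $P$.

\begin{lem}\label{order}
Let $0\ne\Phi\in\CC(X\times X)$, $x_0\in X(\CC)$ and $y_0=\Fr x_0$. Expand $\Phi=\Phi_0(x)v(y)^m+\cdots$, with $\Phi_0\ne0$, in a local parameter $v\in\CC(X)$ at $y_0$. Then $\Phi(x,\Fr x)\ne0$, and
\[ \ord_{x_0}\Phi(x,\Fr x)=mp+\ord_{x_0}\Phi_0. \]
\end{lem}

\begin{proof}
The function $v\circ\Fr$ has order $p$ at $x_0$. By multiplicativity we may thus assume that $m=0$ and that $\Phi$ is regular at $(x_0,y_0)$. Then $\Phi=\Phi_0(x)+v(y)\Phi_1$ with $\Phi_1$ regular there, and the claim holds for $p>\ord_{x_0}\Phi_0$.
\end{proof}

\subsection{The divisor of $K$}

For $g\in G$ let $Z_g=\{(gy,y)\mid y\in X\}$. The union of the $Z_g$ is the curve $j(x)=j(y)$. Let $\mathcal M$ be the set of $2\times2$ matrices modulo $N$ of determinant $\delta$, taken up to sign. Then $g\mapsto gD$ is a bijection $G\to\mathcal M$.

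\begin{lem}\label{graphs}
There are $G$-invariant divisors $\mathfrak a,\mathfrak b$ on $X$, and a function $\nu\colon\mathcal M\to\Z_{\ge0}$ invariant under conjugation by $G$, such that
\[ \dv K=\sum_{g\in G}\nu(gD)Z_g+\mathfrak a\times X+X\times\mathfrak b. \]
\end{lem}

\begin{proof}
The poles of $K$ lie along fibres of the two projections. Let $Z$ be a component of the zero divisor that is not a fibre. Weil's estimate, a consequence of the Hodge index theorem \cite[Exercises V.1.9 and V.1.10]{Hartshorne}, shows that $Z$ has intersection number at least $p-\bigO(\sqrt p)$ with the graph of $\Fr$. The local intersection numbers are bounded: choose for each $p$ a point where the local number is largest, and apply Lemma \ref{order}, with $m=0$, to a local equation of $Z$ at the resulting point.

So there are $\gg p$ points $x$ with $(x,\Fr x)\in Z$, and all but boundedly many satisfy $P(j(x))=0$. If $Z$ is not one of the $Z_g$, only boundedly many of them have $j(x)\in\F_p$. This contradicts \eqref{assume}.

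By \eqref{twist}, the functions $K(\gamma x,\gamma^*y)$ and $K(x,y)$ agree on the graph of $\Fr$. By Lemma \ref{order} they are equal. The map $(\gamma,\gamma^*)$ sends $Z_g$ to $Z_{g_1}$ with $g_1D=\gamma(gD)\gamma^{-1}$, which gives the invariance properties.
\end{proof}

Let $\mu$ be the mean value of $\nu$. Intersecting $\dv K$ with fibres gives
\begin{equation}\label{degrees}
\deg\mathfrak a=\deg\mathfrak b=-|G|\mu.
\end{equation}
Put $J=K'/K-F'/F$, where the derivatives and $F$ are taken in the variable $x$. By \eqref{basic} and \eqref{assume},
\begin{equation}\label{extremal}
J(x,\Fr x)=P'/P-F'/F=\bigO(q^{n_k+2}).
\end{equation}

\begin{lem}\label{props}
The leading coefficient of $K$ along $X\times\{\infty\}$ is a constant multiple of $F$, and $\theta=h\varphi$ as in Lemma \ref{cusps}(c), with $w=12\mu$. Moreover,
\begin{equation}\label{gap}
s=2w\quad\text{or}\quad s\ge2w+8,
\end{equation}
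and for every $M\in\mathcal M$ with lower left entry $c$ we have
\begin{align}
\frac1N\sum_{m\bmod N}\nu(MT^m)&=\omega(c),\label{mean}\\
\sum_{m\bmod N}\nu(MT^m)\,\zeta^{lm}&=0\qquad(1\le l<Ns/24).\label{fourier}
\end{align}
\end{lem}

\begin{proof}
The function $P(j)$ has order $-Nn_k$ at each of the $|G|/N$ cusps, and no other poles. By Lemma \ref{order}, the divisor $\mathfrak b$ has multiplicity $-Ns/24$ at the cusps and is effective elsewhere. By \eqref{degrees} its non-cuspidal part has degree $|G|(s/24-\mu)$. A non-cuspidal $G$-orbit has at least $|G|/3$ points, so
\begin{equation}\label{gap2}
s=24\mu\quad\text{or}\quad s\ge24\mu+8.
\end{equation}

By \eqref{extremal} and Lemma \ref{order}, $J$ vanishes along $X\times\{\infty\}$ to order at least $Ns/24$. Write $M=gD$. Near $(g\infty,\infty)$ use the parameters $z=q(g^{-1}x)^{1/N}$ and $v=q(y)^{1/N}$. Up to a monomial and a unit of $\CC[[z,v]]$, the function $K$ equals
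\[ \prod_{m\bmod N}(z-\zeta^mv)^{\nu(gT^mD)}. \]
For $l\ge1$ the coefficient of $z^{-l}v^l$ in $z\,\partial_z\log K\in\CC((z))[[v]]$ is therefore $\sum_m\nu(gT^mD)\zeta^{lm}$. It must vanish for $l<Ns/24$. Since $gT^{\delta m}D=MT^m$, this sum is a Galois conjugate of the one in \eqref{fourier}, which proves \eqref{fourier}.

The vanishing of $J$ along $X\times\{\infty\}$ also shows that the leading coefficient of $K$ has the same logarithmic derivative as $F$. So it is proportional to $F$, and
\[ \dv F=\sum_{g\in G}\nu(gD)[g\infty]+\mathfrak a. \]
Hence Lemma \ref{cusps}(c) applies. Comparing orders at the cusps and using $\omega(N)=0$, we get
\[ \omega(c)=\frac1N\sum_m\nu(MT^m)-\mu_0,\qquad\text{where }\mu_0=\frac1N\sum_m\nu(DT^m). \]
By \eqref{valence}, $\mu-\mu_0=w/12>0$. With \eqref{gap2} this gives $N\mu_0<Ns/24$. Consider the $N\mu_0$ numbers obtained by taking each $\zeta^m$ with multiplicity $\nu(DT^m)$. By \eqref{fourier} their first $N\mu_0$ power sums vanish. As the numbers are non-zero, Newton's identities force $\mu_0=0$. This proves \eqref{mean} and $w=12\mu$, and \eqref{gap2} becomes \eqref{gap}.
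\end{proof}

To $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we attach the binary quadratic form
\[ f_M(\mathbf v)=\det(\mathbf v,M\mathbf v)=cx^2+(d-a)xy-by^2,\qquad \mathbf v=(x,y)^{\mathsf T}. \]
If $\mathbf v$ is the first column of $\gamma\in G$, then $f_M(\mathbf v)$ is the lower left entry of $\gamma^{-1}M\gamma$.

\begin{lem}\label{formula}
If $f_M$ takes on some primitive vector a value that is odd or divisible by $N_2$, then $\nu(M)=0$. In particular $\nu(M)=0$ unless $M\equiv I\bmod2$. For $M\equiv I\bmod 2$,
\begin{equation}\label{lef}
\nu(M)=6\,\mathbb E_{\mathbf v}\,\omega(f_M(\mathbf v))-w,
\end{equation}
where $\mathbb E_{\mathbf v}$ is the mean over the primitive vectors modulo $N$.
\end{lem}

\begin{proof}
For the first claim, apply \eqref{mean} to a conjugate of $M$ and use Lemma \ref{cusps}(b) and $\nu\ge0$. If $M\not\equiv I\bmod2$, then $M$ moves a non-zero vector modulo $2$, and $f_M$ is odd on it.

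Let $M=g_0D\equiv I\bmod2$. We compute the intersection number of $\dv K$ with $Z_{g_0}$, which is zero. Only graphs $Z_g$ with $g\equiv I\bmod2$ occur in $\dv K$. Since $\Gamma(2)$ has no elliptic elements, such a graph with $g\ne g_0$ meets $Z_{g_0}$ only over the cusps. The intersections are transversal, because $g_0^{-1}g$ has finite order and the characteristic is zero. The self-intersection of $Z_{g_0}$ is the Euler characteristic $|G|/N-|G|/6$ of $X$. Hence
\[ Z_g\cdot Z_{g_0}=\#\{\text{cusps }y\mid gy=g_0y\}-\begin{cases}|G|/6&\text{if }g=g_0,\\0&\text{otherwise.}\end{cases} \]
Take a cusp $y=\gamma^*\infty$, and let $\mathbf v$ be the first column of $\gamma$. We have $gy=g_0y$ exactly when $gD=M\gamma T^m\gamma^{-1}$ for some $m$. By \eqref{mean}, the sum of $\nu(gD)$ over these $g$ is $N\omega(f_M(\mathbf v))$. Summing over the cusps and using \eqref{degrees}, we obtain
\[ 0=|G|\,\mathbb E_{\mathbf v}\,\omega(f_M(\mathbf v))-|G|\,\nu(M)/6-2|G|\mu. \]
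As $w=12\mu$, this is \eqref{lef}.
\end{proof}

\subsection{Proofs for arbitrary lattices}\label{final}

From $\theta_\Z(\tau)=\eta(2\tau)^5\eta(\tau)^{-2}\eta(4\tau)^{-2}$ one sees that $\theta_\Z(\tau)$ vanishes only at the cusps with $c\equiv2\bmod4$, where it has order $1/4$ in $q$. Likewise $\theta_\Z(2\tau)$ vanishes only at the cusps with $c\equiv4\bmod8$, where it has order $1/2$. The form $\varphi$ has constant term $1$, so it is determined by its orders $\omega(c)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
In the exceptional case $\ell\le r/2$. For large $p$ we therefore have $n_k<(p+1)/4$ in case (i) and $n_k<(p+1)/8$ in case (ii). Part (a) now follows from Lemma \ref{explicit}, Proposition \ref{propZ} and Theorem \ref{thmA}.

For (b) we derive a contradiction from \eqref{assume}. Split $M\equiv I\bmod2$ into its components $M_2$ modulo $N_2$ and $M'$ modulo $N'$, and lift $M_2$ to a matrix over $\Z_2$. Let $\pi_e$ be the probability that $f_{M_2}(\mathbf v)$ has $2$-adic valuation $e$, for a uniformly distributed primitive $\mathbf v\in\Z_2^2$. Let $\Omega_e=\Omega_e(M')\ge0$ be the mean of $\omega(2^e\gcd(f_{M'}(\mathbf v),N'))$ over the primitive $\mathbf v$ modulo $N'$. It vanishes if $e=0$ or $N_2\mid2^e$. Then \eqref{lef} reads
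\begin{equation}\label{local}
\nu(M)=6\sum_{e\ge1}\pi_e\Omega_e-w.
\end{equation}

\emph{Case $\delta\equiv1\bmod8$.} We can take $M_2$ scalar. Then $f_{M_2}=0$ and $\nu(M)=-w<0$, which is impossible.

\emph{Case $\delta\equiv3\bmod4$.} Here $M\equiv I\bmod2$ forces $d-a\equiv2\bmod4$. If $b\equiv c\equiv2\bmod4$, then $\pi_1=1$. Otherwise $f_{M_2}/2$ has two distinct linear factors modulo $2$. Then $\pi_1=1/3$, and $f_{M_2}$ has a primitive zero by Hensel's lemma, so that $\nu(M)=0$ by Lemma \ref{formula}.

In particular $\nu$ vanishes on all matrices with $4\mid c$. By \eqref{mean} we get $\omega(c)=0$ for $4\mid c$, so $\Omega_e=0$ for $e\ge2$. Applying \eqref{local} with $\pi_1=1/3$ gives $\Omega_1=w/2$ for every $M'$. Consequently
\begin{equation}\label{nu4}
\nu(M)=\begin{cases}2w&\text{if }b\equiv c\equiv2\bmod4,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $c\equiv2\bmod4$ we find $\omega(c)=w/2$ from \eqref{mean}, and the sum in \eqref{fourier} is non-zero for $l=N/4$. Thus $s\le6$, and \eqref{gap} gives $s=2w$. So $\varphi=\theta_\Z^s$ and $k=\ell+s(p+1)/2$, where $\ell$ is the weight of $h$. If $s\le5$ our triples are exceptional, contrary to their choice.

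Suppose that $s=6$. The matrices in the support of \eqref{nu4} form a single class modulo $4$, up to sign. Hence $\sum\nu(gD)Z_g$ is six times the pull-back of the graph of an automorphism of $X(4)$. This automorphism sends the cusp $\infty$, where $t=0$, to the cusp $1/2$, where $t$ has its pole. Its graph thus has an equation
\[ V(x,y):=1+c_1t(y)+c_2t(x)t(y)=0,\qquad c_2\ne0. \]
The divisor of $K/V^6$ consists of fibres, so $K/V^6$ is a function of $x$ times a function of $y$. By Lemma \ref{props} the first factor is proportional to $F$. Therefore $J=6c_2t'(x)t(y)/V$, and $J(x,\Fr x)$ has order exactly $(p+5)/4$ in $q$. But $k=\ell+3(p+1)$ with $\ell\ne2$, so $n_k+2\ge(p+9)/4$. This contradicts \eqref{extremal}.

\emph{Case $\delta\equiv5\bmod8$.} Take first $M_2=\left(\begin{smallmatrix}1&b\\0&\delta\end{smallmatrix}\right)$ with $b\in\{0,2\}$. Then $f_{M_2}=y((\delta-1)x-by)$, and $\nu(M)=0$ by Lemma \ref{formula}. We have
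\[ (\pi_1,\pi_2,\pi_3)=(0,\tfrac13,\tfrac13)\ \text{ for }b=0,\qquad(\pi_1,\pi_2,\pi_3)=(\tfrac23,0,0)\ \text{ for }b=2, \]
and in both cases $\pi_e=\frac83\,2^{-e}$ for $e\ge4$. With $\Omega_*=16\sum_{e\ge4}2^{-e}\Omega_e$, formula \eqref{local} gives
\begin{equation}\label{two}
w=2\Omega_2+2\Omega_3+\Omega_*=4\Omega_1+\Omega_*\qquad\text{for every }M'.
\end{equation}
Denote the mean over $M'$ by a bar. A primitive vector in $\Z_2^2$ has second coordinate of valuation $e\ge1$ with probability $2^{-e}/3$. So \eqref{valence} and \eqref{two} give, respectively,
\[ w=2\overline\Omega_1+\overline\Omega_2+\tfrac12\overline\Omega_3+\tfrac14\overline\Omega_*
\qquad\text{and}\qquad
w=2\overline\Omega_1+\overline\Omega_2+\overline\Omega_3+\overline\Omega_*. \]
All terms are non-negative, so $\Omega_3=\Omega_*=0$ for every $M'$. By \eqref{two}, $\Omega_1=w/4$ and $\Omega_2=w/2$, whence
\[ \nu(M)=w\,(\tfrac32\pi_1+3\pi_2-1)\qquad(M\equiv I\bmod2). \]
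This is independent of $M'$. By \eqref{mean}, $\omega(c)$ then depends only on $\gcd(c,N_2)$. Thus $\omega(c)$ is $w/4$ for $c\equiv2\bmod4$, is $w/2$ for $c\equiv4\bmod8$, and is zero otherwise.

Now take $M_2=\left(\begin{smallmatrix}1&0\\4&\delta\end{smallmatrix}\right)$. For odd $m$ we have $\nu(MT^m)=0$. For even $m$ the form attached to $M_2T^m$ is $4x^2+4xy-my^2$ modulo $8$, and we obtain
\[ \nu(MT^m)=0,\ w,\ 2w,\ w\qquad\text{for }m\equiv0,\ 2,\ 4,\ 6\bmod8. \]
So $w$ is an integer, and the sum in \eqref{fourier} is non-zero for $l=N/8$. Hence $s\le3$, and \eqref{gap} forces $w=1$ and $s=2$. Then $\varphi=\theta_\Z(\tau)\theta_\Z(2\tau)=\theta_\Lambda$ and $k=\ell+p+1$. Once more the triples are exceptional, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Conditions (i) and (ii) are sufficient by Proposition \ref{propZ} and Theorem \ref{thmA}. Conversely, suppose that the polynomial splits and $p$ is large. By Theorem \ref{thmC} the triple is exceptional. Comparing weights gives $r=2\ell+\operatorname{rank}L_0$, and then $k=r(p+1)/2$ forces $\ell=0$. So $\theta_L=\theta_{L_0}$, and it remains to show $L\cong L_0$.

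Let $\mathbf S$ be a Gram matrix of the integral bilinear form $2\langle x,y\rangle$ on $L$. By Poisson summation, $\theta_L$ determines $\det\mathbf S$ and the values of the quadratic form with matrix $\mathbf S^{-1}$. If $L_0=\Lambda$, then $\|x\|^2$ is a positive binary form of discriminant $-8$, and there is only one class of these.

If $L_0=\Z^r$, then $\det\mathbf S=2^r$ and $4\mathbf S^{-1}$ is integral. The $2r\le10$ vectors of length one form a simply laced root system, necessarily of type $A_1^r$ or, if $r\ge3$, of type $A_2A_1^{r-3}$. The latter has rank $r-1$ and determinant $3\cdot2^{r-3}$. It cannot occur, because all minors of $\mathbf S$ of size $r-1$ are divisible by $2^{r-2}$. So $L$ contains $\Z^r$, and equality follows by comparing determinants.
\end{proof}

\end{document}
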